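# Optimal spin-photon entanglers at any elliptical point of a photonic crystal waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the highest efficiency with which a quantum dot (QD) spin at a given position in a single-mode photonic crystal waveguide (PCW) can be entangled with the path of an emitted photon, over all static passive circuits. Two partial mirrors turn any point with degree of circular polarization $S_3\neq0$ into an exact C-point, without altering the QD. The resulting entangler is faster by $1/|S_3|$ than one based on a matched elliptical dipole, and no choice of end reflectors or dipoles of the same strength is faster still. Circuits that join the two ends of the guide can exceed this limit. For these we derive the exact trade-off between efficiency and concurrence in the presence of propagation loss, and give a device that attains it. The mirror construction also makes any number of randomly placed QDs unidirectional at once.

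---

Tightly confined light carries a local spin that reverses with its direction of travel. An emitter with circular transitions can therefore write its spin state onto the path of a photon. Young *et al.* [1] showed that a charged QD at a circular polarization singularity (C-point) of a PCW is a deterministic source of spin-path entanglement, with a predicted efficiency $\beta\approx0.95$. They identified the C-point as the only position at which such a source works. Directional emission has since been observed in several guides [2,3], but C-points are isolated and almost every QD sits in an elliptical field.

Two remedies have been developed. One is to redesign the structure around the QD, using glide-plane guides [2,4] or two-mode nanocavities [5,6]. This enlarges the useful area and raises the Purcell factor. The other is to redesign the emitter. Lang *et al.* [7] showed that a matched elliptical dipole is unidirectional wherever the field is not linear, at a rate proportional to $S_3^2|\mathbf E|^2$, and related proposals tune the dipole through the QD structure [8] or the magnetic field direction [9]. Reflections from the ends of the guide are known to change the local polarization, and have been modelled as a Fabry–Perot effect that degrades chirality [10]. To our knowledge, the best entangler that can be built around a given QD at a given position has not been determined.

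In this Letter we determine it. We first show that an elliptical point behaves as a C-point between two fictitious mirrors, which real mirrors can cancel. We then prove that this device is optimal among circuits that terminate the two ends separately. Finally we solve the optimization over all passive circuits attached through lossy leads. The upper bounds allow dispersive and nonreciprocal circuits and need no Markov approximation for the feedback. They are attained by reciprocal devices when the optical delays are short compared with the radiative lifetime.

We use the model of Ref. [1]. The guide has one forward (f) and one backward (b) Bloch mode, with in-plane fields $\mathbf e$ and $\mathbf e^*$ at the QD, taken constant across the emission line. We scale $\mathbf e$ so that a unit dipole $\boldsymbol\mu$ emits with amplitudes $\mathbf e^*\!\cdot\boldsymbol\mu$ forwards and $\mathbf e\cdot\boldsymbol\mu$ backwards. A circular dipole then has guided decay rate $\Gamma_c=|\mathbf e|^2$, and $S_3=2\,\mathrm{Im}(e_x^*e_y)/|\mathbf e|^2$. The two trion transitions conserve spin and have conjugate dipoles, $\boldsymbol\mu_\downarrow=\boldsymbol\mu_\uparrow^*$. Each also decays to leaky modes at a rate $\Gamma_0$. Added components lie outside the near field of the QD, so they do not change $\mathbf e$ or $\Gamma_0$.

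We collect the emission amplitudes in a matrix with rows (f, b) and columns $(\uparrow,\downarrow)$. Choosing the phases of $\mathbf e$ and $\boldsymbol\mu_\uparrow$, and exchanging the spin labels if necessary, gives

$$
K=\begin{pmatrix}\mathbf e^*\!\cdot\boldsymbol\mu_\uparrow&\mathbf e^*\!\cdot\boldsymbol\mu_\downarrow\\ \mathbf e\cdot\boldsymbol\mu_\uparrow&\mathbf e\cdot\boldsymbol\mu_\downarrow\end{pmatrix}=\begin{pmatrix}a&b\\ b&a\end{pmatrix},\qquad a\ge b\ge0. \tag{1}
$$

We write

$$
\Gamma=a^2+b^2,\qquad \Delta=a^2-b^2,\qquad \gamma_{1,2}=(a\pm b)^2,
$$

so that $\gamma_1+\gamma_2=2\Gamma$ and $\gamma_1\gamma_2=\Delta^2$. For any two unit dipoles, conjugate or not, the first form of $K$ factorizes to give

$$
|\det K|=\Gamma_c|S_3|\,|\det(\boldsymbol\mu_\uparrow,\boldsymbol\mu_\downarrow)|\le\Gamma_c|S_3|. \tag{2}
$$

Circular dipoles give equality, with $\Gamma=\Gamma_c$ and $\Delta=\Gamma_c|S_3|$. In the bare guide they produce a spin-path state of concurrence $\Delta/\Gamma=|S_3|$. We assume $\Delta>0$ unless stated otherwise.

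Let $w_L$ and $w_R$ be the vectors of forward and backward field operators just left and right of the QD. Let $s=(s_\uparrow,s_\downarrow)^T$ contain the lowering operators of the two transitions, and set $J=\mathrm{diag}(1,-1)$. Input-output theory [11] gives

$$
w_R-w_L=JKs,\qquad F=K^T(w_L+w_R)/2. \tag{3}
$$

The guide acts on the QD only through $F$, contributing $\sum_\sigma\big(F_\sigma^\dagger[X,s_\sigma]-[X,s_\sigma^\dagger]F_\sigma\big)$ to the time derivative of any QD operator $X$.

Now $M=K/\sqrt\Delta$ is symmetric, has unit determinant and satisfies $MJM=J$. It therefore belongs to SU(1,1), the group of transfer matrices of lossless reciprocal mirrors [12]. We place a mirror on each side of the QD, with outer fields $w_L'$ and $w_R'$, such that $w_L=M^{-1}w_L'$ and $w_R'=Mw_R$. Neglecting the delay for now, Eq. (3) becomes

$$
w_R'-w_L'=\sqrt\Delta\,Js,\qquad F=\sqrt\Delta\,(w_L'+w_R')/2. \tag{4}
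$$

These are exactly the equations of a QD at a C-point with guided rate $\Delta$. They are operator identities, so they hold for any drive and any number of photons. Seen from the QD, the two mirrors have reflection amplitudes

$$
r_L=r_R=-\rho,\qquad \rho=b/a. \tag{5}
$$

For circular dipoles their reflectivity is $\rho^2=(1-|S_3|)/(1+|S_3|)$, which is only $1/3$ at $|S_3|=0.5$. An equal superposition of trion states now decays to

$$
\frac{|\!\uparrow\rangle|\mathrm f\rangle+|\!\downarrow\rangle|\mathrm b\rangle}{\sqrt2}\qquad\text{with efficiency}\qquad \beta=\frac{\Delta}{\Delta+\Gamma_0}. \tag{6}
$$

The mirrors can be tuned one at a time. The backward amplitude for spin up is $(b+r_Ra)/(1-r_Lr_R)$, whose zero depends only on $r_R$. Likewise $r_L$ alone cancels the forward emission for spin down.

To show that this device is optimal we need a description of a general circuit. Let $\psi_\sigma(\delta)$ be the Fourier transform of the amplitude of trion $\sigma$, at detuning $\delta$, and abbreviate $\int d\delta/2\pi$ by $\int$. We leave the $\psi_\sigma$ arbitrary, which covers any initial superposition, any shaped single-photon excitation and any back-action of the circuit. The guided amplitudes leaving and entering the QD cell form $2\times2$ matrices $u(\delta)$ and $v(\delta)$, indexed like $K$, with

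$$
u=v+A,\qquad A=K\,\mathrm{diag}(\psi_\uparrow,\psi_\downarrow). \tag{7}
$$

The mean time spent in the excited state is $T=\int(|\psi_\uparrow|^2+|\psi_\downarrow|^2)$. Since at most one photon is emitted,

$$
\int\mathrm{tr}(u^\dagger u-v^\dagger v)+\Gamma_0T\le1. \tag{8}
$$

The circuit delivers an amplitude matrix $\phi(\delta)$ to two output guides. We trace over frequency to obtain the state of spin and path, and denote its probability by $p$ and its concurrence by $\mathcal C$. The concurrence is convex, and equals $2|\det\phi|$ for a normalized pure state [13]. Hence

$$
p=\int\mathrm{tr}\,\phi^\dagger\phi,\qquad p\,\mathcal C\le\int2|\det\phi|. \tag{9}
$$

We call a circuit *in-line* if light leaving one end of the guide can return only through that end. Light that does not return may be processed by any passive interferometer or filter. This class includes Bragg mirrors, Fabry–Perot cavities, chains of resonators and backscattering disorder. Every in-line circuit obeys

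$$
\boxed{\;\frac{p\,\mathcal C}{T}\le\Delta,\qquad p\le\frac{\Delta}{\Delta+\mathcal C\,\Gamma_0}.\;} \tag{10}
$$

To prove this, write $v=Ru$ with

$$
R=\begin{pmatrix}0&r_L(\delta)\\ r_R(\delta)&0\end{pmatrix},\qquad |r_{L,R}|\le1 .
$$

Passivity requires $\phi^\dagger\phi\le u^\dagger(1-R^\dagger R)u$, and Eq. (7) reads $A=(1-R)u$. Using the identity

$$
|1-r_Lr_R|^2=(1-|r_L|^2)(1-|r_R|^2)+|r_L-r_R^*|^2,
$$

we find

$$
|\det\phi|^2\le(1-|r_L|^2)(1-|r_R|^2)\,|\det u|^2\le|\det A|^2. \tag{11}
$$

Since $2|\det A|=2\Delta|\psi_\uparrow\psi_\downarrow|\le\Delta(|\psi_\uparrow|^2+|\psi_\downarrow|^2)$, Eq. (9) gives the first bound. The second follows from $p+\Gamma_0T\le1$.

The two-mirror device reaches both bounds at $\mathcal C=1$. Moreover, the proof of the first bound holds for any pair of dipoles if $\Delta$ is replaced by $|\det K|$. By Eq. (2), *$\Gamma_c|S_3|$ is the largest entangling rate available from any in-line circuit and any two dipoles of the given strength*. The matched dipoles of Ref. [7] reach $\Gamma_cS_3^2$, so circular dipoles between mirrors are faster by $1/|S_3|$.

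The best position is thus the maximum of $|\mathrm{Im}(e_x^*e_y)|$. At a C-point $\nabla S_3=0$, so $\nabla(\Gamma_c|S_3|)=\nabla\Gamma_c$. Unless the intensity happens to be stationary there, a nearby elliptical point gives a strictly faster entangler in the same guide. Reference [7] makes the analogous observation for matched dipoles.

The rest of the trade-off in Eq. (10) is attained by a family of devices that we will need again. In terms of the standing waves $h_{1,2}=(1,\pm1)^T/\sqrt2$, the columns of $K$ are $(\sqrt{\gamma_1}\,h_1\pm\sqrt{\gamma_2}\,h_2)/\sqrt2$. Suppose that each standing wave is fed back into itself with a real constant amplitude $r_j$, so that $R=\sum_jr_jh_jh_j^T$. Then $u+v=(1+R)(1-R)^{-1}A$, and Eq. (3) shows that both trions decay, without a frequency shift, at the rate $\Gamma_0+\Sigma$, where

$$
\Sigma=\frac{\gamma_1y_1+\gamma_2y_2}{2},\qquad y_j=\frac{1+r_j}{1-r_j}. \tag{12}
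$$

For an equal superposition, $\psi_\uparrow=\psi_\downarrow$ and $T=1/(\Gamma_0+\Sigma)$. The two standing waves are correlated with the orthogonal spin states $|\!\uparrow\rangle\pm|\!\downarrow\rangle$, and carry probabilities $\gamma_jy_jT/2$.

Two equal lossless in-line mirrors correspond to $r_2=-r_1$, or $y_1y_2=1$. They give $\mathcal C=\Delta/\Sigma$ and $p=\Sigma T$. As $y_1$ varies, $\Sigma$ covers $[\Delta,\infty)$, so Eq. (10) is an equality for every $0<\mathcal C\le1$. Any Purcell enhancement beyond $\Delta$ from such a cavity is paid for by a proportional loss of concurrence.

We now allow the circuit to join the two ends of the guide. This removes the constraint $y_1y_2=1$, and propagation loss becomes the limiting factor. Let each lead between the QD and the circuit be reflectionless and transmit a power fraction $\eta<1$ in each direction. Define $\eta_\pm=(\eta^{-1}\pm\eta)/2$, so that $\eta_+^2-\eta_-^2=1$. Over *all* static passive linear circuits, the largest efficiency at concurrence $\mathcal C$ or above is

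$$
\boxed{\;p_{\max}(\mathcal C)=\max_{x_1,x_2}\;\frac{(x_1+x_2)/2}{2\eta_+\Gamma+2\eta_-\Gamma_0-\sum_{j}\sqrt{\gamma_j(\gamma_j-x_j)}}\;} \tag{13}
$$

where $0\le x_j\le\gamma_j$ and $2\sqrt{x_1x_2}\ge\mathcal C\,(x_1+x_2)$. For a Bell state $x_1=x_2$, and only one variable remains.

We first prove the upper bound. The circuit receives $\sqrt\eta\,u$ and returns $v/\sqrt\eta$, so passivity requires

$$
\phi^\dagger\phi\le\eta\,u^\dagger u-\eta^{-1}v^\dagger v. \tag{14}
$$

Fix a frequency at which $n=(|\psi_\uparrow|^2+|\psi_\downarrow|^2)/2$ is nonzero. The matrix $A^\dagger A$ has trace $(\gamma_1+\gamma_2)n$ and determinant $\Delta^2|\psi_\uparrow\psi_\downarrow|^2\le\gamma_1\gamma_2n^2$. Its eigenvalues therefore enclose the interval $[\gamma_2n,\gamma_1n]$. By rotating its eigenbasis continuously we can find an orthonormal spin basis $\chi_1,\chi_2$ in which $\|A\chi_j\|^2=\gamma_jn$. Define the delivered and the net emitted fluxes,

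$$
g_j=\|\phi\chi_j\|^2,\qquad z_j=\|u\chi_j\|^2-\|v\chi_j\|^2 .
$$

Because $z_j=\mathrm{Re}[(A\chi_j)^\dagger(u+v)\chi_j]$, the Cauchy–Schwarz inequality gives $\|(u+v)\chi_j\|^2\ge z_j^2/(\gamma_jn)$. The parallelogram law then yields

$$
\|u\chi_j\|^2+\|v\chi_j\|^2\ge\frac12\Big(\gamma_jn+\frac{z_j^2}{\gamma_jn}\Big).
$$

Inserting $\eta^{\pm1}=\eta_+\mp\eta_-$ in Eq. (14), we obtain

$$
g_j\le\eta_+z_j-\frac{\eta_-}{2}\Big(\gamma_jn+\frac{z_j^2}{\gamma_jn}\Big). \tag{15}
$$

Next we integrate over frequency. Put $G_j=\int g_j$, and define $y_j$ for this general circuit by $\int z_j=\gamma_jy_jT/2$. Since $\int n=T/2$ and $\int z_j^2/n\ge(\int z_j)^2/\int n$,

$$
G_j\le\frac{\gamma_jT}{2}f(y_j),\qquad f(y)=\eta_+y-\frac{\eta_-}{2}(1+y^2)=\frac{1-(\eta_+-\eta_-y)^2}{2\eta_-}. \tag{16}
$$

With $x_j=4\eta_-G_j/T$, this implies

$$
0\le x_j\le\gamma_j,\qquad \eta_-y_j\ge\eta_+-\sqrt{1-x_j/\gamma_j}. \tag{17}
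$$

Equation (8) gives $T\le2/(\gamma_1y_1+\gamma_2y_2+2\Gamma_0)$. Substituting this and Eq. (17) in $p=G_1+G_2=T(x_1+x_2)/4\eta_-$ bounds $p$ by the ratio in Eq. (13).

It remains to check the constraint on the $x_j$. Hadamard's inequality gives $|\det\phi|\le\sqrt{g_1g_2}$. Equation (9) and the Cauchy–Schwarz inequality then give $p\,\mathcal C\le2\sqrt{G_1G_2}$, which is the stated constraint.

To attain the bound, we connect the two leads to a 50:50 coupler, phased to send the standing waves $h_1$ and $h_2$ to separate ports. Each port ends in a lossless partial mirror, set so that the round-trip amplitude at the QD is $r_j$. Given maximizers $x_j$ of Eq. (13), we choose $y_j$ to give equality in Eq. (17), and put $r_j=(y_j-1)/(y_j+1)$. These values lie in $[-\eta,\eta^2]$, so the required mirror amplitudes $r_j/\eta$ are physical. The flux through mirror $j$, relative to that emitted into $h_j$ by the same source in the bare guide, is

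$$
\frac{\eta-r_j^2/\eta}{(1-r_j)^2}=f(y_j). \tag{18}
$$

Thus Eq. (16) is an equality, and $T$ follows from Eq. (12). The output is a pure spin-path state with Schmidt weights proportional to $x_1$ and $x_2$. This proves Eq. (13). For $x_1=x_2$, a second 50:50 coupler converts the output to the state in Eq. (6).

A simple limit follows for Bell states. In Eq. (13), use $\sqrt{\gamma(\gamma-x)}\le\gamma-x/2-x^2/8\gamma$ to obtain

$$
\frac1p\ge1+\frac Bx+\frac{\Gamma x}{4\Delta^2},\qquad B=2(\eta_+-1)\Gamma+2\eta_-\Gamma_0 .
$$

Minimizing over $x$ gives

$$
\frac{1-p}{p}\ge\frac\Gamma\Delta\sqrt{\frac{(1-\eta)^2+(1-\eta^2)\Gamma_0/\Gamma}{\eta}} . \tag{19}
$$

As $\eta\to1$ the minimizing $x$ is $O(\sqrt B)$ and the neglected terms are $O(B)$, so Eq. (19) is exact to leading order. The square-root dependence on loss is familiar from single-mode cavity photon sources [14]. The new feature is the prefactor: for circular dipoles, ellipticity multiplies the unavoidable loss by just $1/|S_3|$, and $p_{\max}(1)\to1$ wherever $S_3\ne0$. On a line of linear polarization $A$ has rank at most one, so $\det\phi=0$ and no circuit produces spin-path entanglement.

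Table I evaluates these formulas for the ratio $\Gamma_c/\Gamma_0=18$ of Ref. [1], with an assumed lead transmission $\eta=0.99$. Every entry is the efficiency for an exact Bell state. The four schemes are as follows.

- Filtering the stronger standing wave without feedback [15] gives $\eta\gamma_2/(\Gamma+\Gamma_0)$.
- Matched dipoles give $\eta\Gamma_cS_3^2/(\Gamma_cS_3^2+\Gamma_0)$.
- Two mirrors, set to $\rho/\eta$ to compensate the leads, give $\beta\,(\eta-\rho^2/\eta)/(1-\rho^2)$ by Eq. (18).
- The optimal circuit gives $p_{\max}(1)$.

**Table I.** Bell-state efficiency at fixed field intensity. All columns except "Matched dipoles" use circular dipoles.

| $\lvert S_3\rvert$ | Filtering | Matched dipoles [7] | Two mirrors | Optimal circuit |
|---|---|---|---|---|
| 1 | 0.94 | 0.94 | 0.94 | 0.97 |
| 0.8 | 0.38 | 0.91 | 0.92 | 0.96 |
| 0.5 | 0.13 | 0.81 | 0.88 | 0.93 |
| 0.2 | 0.02 | 0.41 | 0.74 | 0.83 |

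For much lossier leads, feedback is less useful and dipole engineering can regain the advantage. Equation (13) holds for any conjugate pair of dipoles, so it also gives the optimum when the two methods are combined.

Slow light lengthens the delay to the mirrors, so we now bound its effect on the lossless two-mirror device. With round-trip time $\tau$ to each mirror, the reflection is $r=-\rho e^{i\delta\tau}$. A trion of either spin, excited at time zero, has $\psi=[-i\delta+(\Gamma_0+\Sigma)/2]^{-1}$, where Eq. (12) becomes

$$
\Sigma(\delta)=\Gamma+\sum_{m\ge1}\big[\gamma_1+(-1)^m\gamma_2\big]r^m,\qquad \Sigma(0)=\Delta .
$$

Each bracket is at most $2\Gamma$ in magnitude. Hence $|\mathrm{Im}\,\Sigma|\le2\kappa|\delta|$ with $\kappa=\Gamma\tau\rho/(1-\rho)^2$, and for $\kappa<1$ we have $|\psi|\le1/[(1-\kappa)|\delta|]$. The probability of leaving by the wrong port is then

$$
\epsilon=(1-\rho^2)\,b^2\int\frac{|1-e^{i\delta\tau}|^2\,|\psi|^2}{|1-\rho^2e^{2i\delta\tau}|^2}\le\frac{b^2\tau}{(1+\rho^2)(1-\kappa)^2}. \tag{20}
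$$

The last step uses Parseval's theorem. The function $(e^{i\delta\tau}-1)/[i\delta(1-\rho^2e^{2i\delta\tau})]$ is the transform of disjoint pulses of length $\tau$ and heights $1,\rho^2,\rho^4,\dots$, whose squared norm is $\tau/(1-\rho^4)$. The wave packets in the correct ports are identical by symmetry, so the collected state has Bell fidelity $1-\epsilon/p$.

The efficiency is equally stable. We have $|\mathrm{Re}\,\Sigma-\Delta|\le2\Gamma\sum_m\rho^m(1-\cos m\delta\tau)$ and $\int(1-\cos m\delta\tau)/\delta^2=m\tau/2$. Probability conservation, $\int(\Gamma_0+\mathrm{Re}\,\Sigma)|\psi|^2=1$, therefore implies

$$
|(\Delta+\Gamma_0)T-1|\le\kappa/(1-\kappa)^2. \tag{21}
$$

Take $\Gamma=1.7\,\mathrm{ns}^{-1}$ and $v_g=c/88$ from Ref. [1], with $|S_3|=0.5$ and mirrors $2.5\,\mu$m from the QD. Then $\tau\approx1.5$ ps and $\epsilon<5\times10^{-4}$, while the loss probability $\Gamma_0T$ changes by less than one part in a hundred.

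Because Eq. (4) is an operator identity, other C-point devices carry over with the guided rate replaced by $\Delta$. Repeated excitation generates path-encoded cluster states by the protocol of Ref. [16]. A photon incident from the left is never reflected. It passes unchanged if the spin is down, and otherwise has transmission amplitude

$$
t(\delta)=1-\frac{\Delta}{(\Delta+\Gamma_0)/2-i\delta}. \tag{22}
$$

For $\Delta\gg\Gamma_0$ this is the spin-dependent $\pi$ phase shift of Ref. [1], now obtained at an elliptical point.

The same argument applies to $N$ QDs at arbitrary elliptical points of one guide, each with its own matrix $M_k$. We place $M_1^{-1}$ before the first QD and $M_N$ after the last. Between QDs $k$ and $k+1$ we require the total transfer matrix

$$
M_{k+1}^{-1}P_kM_k,\qquad P_k=\mathrm{diag}(e^{i\theta_k},e^{-i\theta_k}), \tag{23}
$$

with any chosen phase $\theta_k$. This matrix lies in SU(1,1), so it is realized by one partial mirror with a phase shifter on each side. Lossless backscattering already present in that section can be absorbed into the same element, again by the group property. The primed fields of neighbouring QDs are then related by $P_k$ alone, and each QD obeys Eq. (4). In the short-delay limit, $N+1$ reflectors thus produce an exactly cascaded chain [17] for each direction, with every QD at its own limit $\Delta_k$. The local handedness fixes which spin state of each QD emits forwards.

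These limits concern path entanglement produced by static circuits. Time-bin protocols [18], which use spin rotations and time-resolved detection, lie outside their scope. Structures that reshape the near field of the QD [4–6] change the coupling and loss rates that enter our formulas, and we make no numerical comparison with them.

In conclusion, a deterministic spin-path entangler needs neither a C-point nor a tailored dipole, only a field that is not linearly polarized. Two mirrors give a Bell state at the rate $\Gamma_c|S_3|$, which exceeds the matched-dipole rate by $1/|S_3|$ and is the maximum for any in-line circuit. When the ends of the guide may be joined, Eq. (13) gives the exact best efficiency at every concurrence, and a coupler with two mirrors attains it. The position of a QD, which is fixed during growth, can therefore be compensated afterwards by adjusting the circuit.

---

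[1] A. B. Young, A. C. T. Thijssen, D. M. Beggs, P. Androvitsaneas, L. Kuipers, J. G. Rarity, S. Hughes, and R. Oulton, Phys. Rev. Lett. **115**, 153901 (2015); arXiv:1406.0714.

[2] I. Söllner *et al.*, Nat. Nanotechnol. **10**, 775 (2015).

[3] R. J. Coles *et al.*, Nat. Commun. **7**, 11183 (2016).

[4] S. Mahmoodian, K. Prindal-Nielsen, I. Söllner, S. Stobbe, and P. Lodahl, Opt. Mater. Express **7**, 43 (2017).

[5] D. Hallett, A. P. Foster, D. Whittaker, M. S. Skolnick, and L. R. Wilson, ACS Photonics **9**, 706 (2022).

[6] N. J. Martin *et al.*, arXiv:2501.10351.

[7] B. Lang, D. P. S. McCutcheon, E. Harbord, A. B. Young, and R. Oulton, Phys. Rev. Lett. **128**, 073602 (2022); arXiv:2109.11940.

[8] J. Rosiński *et al.*, arXiv:2310.09253.

[9] S. Liu *et al.*, arXiv:2609.06630.

[10] F. T. Østfeldt *et al.*, arXiv:2109.03519. For the effect of imperfect chirality on path entanglement, see also E. M. González-Ruiz *et al.*, arXiv:2301.04444.

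[11] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985); J. Gough and M. R. James, Commun. Math. Phys. **287**, 1109 (2009).

[12] L. L. Sánchez-Soto, J. J. Monzón, A. G. Barriuso, and J. F. Cariñena, Phys. Rep. **513**, 191 (2012).

[13] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[14] H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A **99**, 053843 (2019).

[15] C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).

[16] N. H. Lindner and T. Rudolph, Phys. Rev. Lett. **103**, 113602 (2009).

[17] C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).

[18] M. H. Appel *et al.*, Phys. Rev. Lett. **128**, 233602 (2022).
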